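\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Colorings of typical metrics]{The Hadwiger--Nelson problem for typical Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Buci\'{c} and Davies \cite{ABD} proved that the unit distance graph of a typical norm on $\R^d$ has chromatic number at most $2d$, and that this is tight on an open set of norms. We solve the corresponding problem for Riemannian metrics. In a typical metric on $\R^d$, or on a closed $d$-manifold, any $n$ points span at most $dn$ unit distances. The chromatic number is at most $4$ for the plane and the $2$-sphere, and at most $2d+1$ otherwise. For every manifold the bound is tight on an open set of metrics.

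We also prove that every metric close enough to the Euclidean one needs more than $3d/2$ colors. This applies to norms, where simplices and spindles give only $d+2$. For large $d$, a typical Riemannian metric close to the Euclidean one needs at most $(2-c)d$ colors, with an absolute constant $c>0$. We determine the exact value near the Euclidean metric only for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Hadwiger and Nelson asked the following question: \smallskip

\emph{How many colors are needed to color the plane so that any two points at distance one get different colors?}\smallskip

More generally, the \emph{unit distance graph} of a metric $\rho$ joins points $x,y$ whenever $\rho(x,y)=1$. We denote its chromatic number by $\chi(\rho)$, and we write $\chi(\R^d)$ for the Euclidean metric. De Grey \cite{dG} proved that $\chi(\R^2)\geq 5$, and a recent preprint \cite{OAI} improves this to $6$. Frankl and Wilson \cite{FW} showed that $\chi(\R^d)$ grows exponentially with $d$. For other metric spaces, including Riemannian ones, see \cite{BP,Kl,PP}.

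The Euclidean metric has many symmetries, and one may ask what happens without them. A property holds for a \emph{typical} element of a Baire space if it fails only on a set of first category. Matou\v{s}ek \cite{Ma11} showed that in a typical normed plane the number of unit distances is almost linear. Alon, Buci\'{c} and Sauermann \cite{ABS} proved that for a typical norm on $\R^d$ any $n$ points span at most $\frac d2n\log_2n$ unit distances, and that $2^d$ colors suffice. The second bound was recently replaced by a sharp one.

\begin{theorem}[Alon, Buci\'{c}, Davies, \cite{ABD}]\label{TheoremABD}
A typical norm on $\R^d$ has chromatic number at most $2d$. On a non-empty open set of norms the chromatic number is at least $2d$.
\end{theorem}

A norm is still invariant under translations. We remove this symmetry too. Throughout the paper $d\geq2$, and $M$ is either $\R^d$ or a closed connected smooth $d$-manifold. The space of Riemannian metrics on $M$ is described in Section \ref{SectionSetting}. In Section \ref{SectionCounting} we show that, typically, a configuration cannot have more unit distances than degrees of freedom.

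\begin{theoremm}\emph{\ref{TheoremCount}}
For a typical Riemannian metric on $M$ and every $n$, any $n$ points span at most $dn$ unit distances.
\end{theoremm}

In Section \ref{SectionColors} we derive the sharp bound on the number of colors. In dimension two it depends on the topology of $M$. Put $\kappa(M)=4$ if $M$ is the plane or the $2$-sphere, and $\kappa(M)=2d+1$ otherwise.

\begin{theoremm}\emph{\ref{TheoremColors}}
A typical Riemannian metric on $M$ has chromatic number at most $\kappa(M)$. On a non-empty open set of metrics the chromatic number is at least $\kappa(M)$.
\end{theoremm}

The lower bounds in Theorems \ref{TheoremABD} and \ref{TheoremColors} use about $2d$ equidistant points. They therefore say little about small perturbations of the Euclidean space, which contain at most $d+1$ such points. For norms close to the Euclidean one, the simplices of Brass \cite{Br} and Dekster \cite{De} force $d+1$ colors, and the spindle of Raiskii \cite{Ra} forces one more. In Section \ref{SectionEuclid} we gain a factor of $3/2$. Call a metric $\rho$ on $\R^d$ \emph{$\epsilon$-Euclidean} if
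$$(1-\epsilon)|x-y|\leq\rho(x,y)\leq(1+\epsilon)|x-y|\quad\text{for all }x,y.$$

\begin{theoremm}\emph{\ref{TheoremLower}}
For every $d\geq2$ there is $\epsilon>0$ such that every $\epsilon$-Euclidean metric on $\R^d$ has chromatic number at least $\lfloor 3d/2\rfloor+1$.
\end{theoremm}

Hence a typical norm near the Euclidean one needs more than $3d/2$ and at most $2d$ colors. We do not close this gap for $d\geq3$. However, Theorem \ref{TheoremFlat} shows that for large $d$ typical Riemannian metrics near the Euclidean one need at most $(2-c)d$ colors. So a lower bound of $2d$ for norms would have to use more than their closeness to the Euclidean metric.

\section{The Space of Metrics}\label{SectionSetting}

If $M$ is closed, let $\M$ be the set of all smooth Riemannian metrics on $M$ with the $C^\infty$ topology. If $M=\R^d$, let $\M$ consist of the uniformly positive definite smooth metrics whose coefficients are bounded together with each of their derivatives. We give it the topology of uniform convergence of each derivative. In both cases $\M$ is an open subset of a Fr\'{e}chet space, so it is a Baire space.

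Every $g\in\M$ is complete. We denote its distance function by $\rho_g$ and put $\chi(g)=\chi(\rho_g)$. A \emph{unit segment} is a minimizing geodesic arc of length one. A closed geodesic is allowed to be traversed several times.

\begin{lemma}\label{LemmaGeodesic}
A typical $g\in\M$ has no closed geodesic of positive integer length.
\end{lemma}
\begin{proof}
Fix an integer $\ell\geq1$ and a compact set $K\subset M$. The metrics having a closed geodesic of length $\ell$ which meets $K$ form a closed set, because geodesics depend continuously on the metric and on the initial data. It is enough to show that this set has empty interior.

Let $g\in\M$. Divide a closed geodesic of length $L$ into $q$ equal arcs, with $q$ large. The division points form a critical point of the function $\sum_{i\bmod q}\rho_g(x_i,x_{i+1})^2$, considered on the open subset of $M^q$ where it is smooth. The critical value is $L^2/q$. By Sard's theorem the lengths of closed geodesics of $g$ form a null set. Hence there are $\lambda$ arbitrarily close to $1$ for which $\lambda^2g$ has no closed geodesic of length $\ell$.
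\end{proof}

Lower bounds will rest on the following standard consequence of Brouwer's theorem. It is used in the same way in \cite{ABD,Br,De}.

\begin{lemma}\label{LemmaBrouwer}
Let $F:U\to\R^q$ be a smooth map on an open set $U\subset\R^p$. Suppose that $F(v)=0$ and that $DF(v)$ is onto. Then for every neighborhood $W\subset U$ of $v$ there is $\delta>0$ such that every continuous map $G:W\to\R^q$ with $|G-F|\leq\delta$ has a zero.
\end{lemma}
\begin{proof}
By the implicit function theorem, for some $\delta>0$ there is a continuous map $\varphi$ from the ball $\{|y|\leq\delta\}\subset\R^q$ to $W$ with $F(\varphi(y))=y$. The map $y\mapsto y-G(\varphi(y))$ sends this ball to itself. If $y$ is a fixed point, then $G(\varphi(y))=0$.
\end{proof}

\section{Counting Unit Distances}\label{SectionCounting}

We are going to change the lengths of several unit segments independently by conformal perturbations, in the spirit of the bumpy metric theorem \cite{An}. There are two difficulties. The segments may overlap, and the distance function is not smooth on the cut locus. The next lemma deals with overlaps.

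\begin{lemma}\label{LemmaIndependent}
Suppose that $g$ has no closed geodesic of positive integer length. If $\gamma_1,\dots,\gamma_E$ are distinct unit segments, then the functionals $f\mapsto\int_{\gamma_e}f$ on $C_c^\infty(M)$ are linearly independent.
\end{lemma}
\begin{proof}
Suppose that the arc length measures $\mu_e$ of the segments satisfy $\sum_ea_e\mu_e=0$ with $a_1\neq0$. Assign the coefficient $0$ to all other unit segments. Let $c:\R\to M$ be a unit speed geodesic with $c[0,1]=\gamma_1$. We claim that for every integer $j\geq0$ the arc $c[j,j+1]$ is a unit segment with coefficient $a_1$.

Assume this for $j-1$, and take a small geodesic ball centered at $p=c(j)$. Each $\gamma_e$ misses the ball, or meets it in a radius (if $p$ is its endpoint), or meets it in a diameter. Distinct radii have only $p$ in common. So for each radius the coefficients of the segments containing it add up to zero.

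Compare these sums for the two radii in directions $\pm c'(j)$. Diameters contribute equally to both. A unit segment with endpoint $p$ is determined by its direction at $p$. Therefore $c[j,j+1]$ is one of our segments and has the same coefficient as $c[j-1,j]$, which proves the claim.

There are finitely many segments $\gamma_e$, so the tangent vectors $c'(j)\in TM$ repeat. This gives a closed geodesic of integer length, a contradiction.
\end{proof}

Let $H$ be a graph on the vertex set $\{1,\dots,n\}$ with $E$ edges. Let $K\subset M^n$ be a compact set of tuples of pairwise distinct points. A \emph{realization} in a metric $g$ is a pair $(x,\gamma)$, where $x\in K$ and $\gamma$ assigns to each edge $e=ab$ a unit segment $\gamma_e$ joining $x_a$ and $x_b$. We parametrize the segments by arc length and equip them with the $C^1$ topology. Denote by $\B(H,K)$ the set of metrics from $\M$ which have a realization.

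If $g_m\to g$, then any sequence of realizations in the metrics $g_m$ has a subsequence converging to a realization in $g$. In particular $\B(H,K)$ is closed.

\begin{lemma}\label{LemmaMain}
If $E>dn$, then $\B(H,K)$ has empty interior.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{LemmaGeodesic} the interior contains a metric $g$ with no closed geodesic of positive integer length. The set $\Sigma$ of realizations in $g$ is compact. By Lemma \ref{LemmaIndependent} and compactness, there are $f_1,\dots,f_N\in C_c^\infty(M)$ such that the matrix $\big(\int_{\gamma_e}f_j\big)_{e,j}$ has rank $E$ at every point of $\Sigma$. For $s\in\R^N$ put
$$g_s=\exp\Big(2\sum_js_jf_j\Big)\,g.$$
Let $Z$ be the compact set of triples $z=(s,x,\gamma)$ such that $|s|\leq1$ and $(x,\gamma)$ is a realization in $g_s$. By our assumption the projection of $Z$ to $\R^N$ contains a neighborhood of $0$.

Fix $z^0=(0,x^0,\gamma^0)\in Z$. Using charts around the points $x^0_a$, we treat pairs $y=(s,x)$ close to $y^0=(0,x^0)$ as points of $\R^{N+dn}$. Fix a smooth function $\beta$ on $[0,1]$ which equals $1$ at $0$ and vanishes outside a small neighborhood of $0$.

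Let $z=(y,\gamma)\in Z$ be close to $z^0$, and let $y'=(s',x')$ be close to $y^0$. For an edge $e=ab$ we move the ends of $\gamma_e$ to $x'_a$ and $x'_b$. Namely, in the charts we add to $\gamma_e(\tau)$ the vector $\beta(\tau)(x'_a-x_a)$ near $\tau=0$, and the vector $\beta(1-\tau)(x'_b-x_b)$ near $\tau=1$. Denote by $\Lambda_e(z;y')$ the $g_{s'}$-length of the resulting curve. It is differentiable in $y'$, and the derivative is jointly continuous in $(z,y')$. Let $A_e$ be this derivative at $(z^0;y^0)$. Its entry corresponding to $s_j$ is $\int_{\gamma^0_e}f_j$, so the linear map
$$A=(A_e)_e:\R^{N+dn}\to\R^E$$
is onto.

Now let $\eta>0$, and let $z=(y,\gamma)$ and $z'=(y',\gamma')$ belong to a small enough neighborhood $U$ of $z^0$ in $Z$. The points $x'_a,x'_b$ are at $g_{s'}$-distance one, so
$$\Lambda_e(z;y')\geq1=\Lambda_e(z;y).$$
By the mean value theorem $A_e(y'-y)\geq-\eta|y'-y|$. Exchanging $z$ and $z'$ we obtain
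$$|A_e(y'-y)|\leq\eta|y'-y|\quad\text{for every edge }e.$$
If $\eta$ is small in terms of $A$, then the component of $y'-y$ orthogonal to $\ker A$ has length at most $\frac12|y'-y|$. Hence the set of points $y$ coming from $U$ is a Lipschitz image of a subset of $\ker A$. Since
$$\dim\ker A=N+dn-E<N,$$
the projection of $U$ to $\R^N$ has measure zero.

Finitely many such sets $U$ cover $\{0\}\times\Sigma$. As $Z$ is compact, they contain all points of $Z$ with $|s|$ small enough. So a neighborhood of $0$ in $\R^N$ has measure zero, a contradiction.
\end{proof}

There are countably many finite graphs, and the set of $n$-tuples of distinct points is a countable union of compact sets. Thus the metrics in which some $n$ points span more than $dn$ unit distances form a set of first category. We have proved the following.

\begin{theorem}\label{TheoremCount}
For a typical Riemannian metric on $M$ and every $n$, any $n$ points span at most $dn$ unit distances.
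\end{theorem}

\section{The Number of Colors}\label{SectionColors}

A set is \emph{equilateral} if all its pairwise distances are equal to one. A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs have smaller chromatic number.

\begin{lemma}\label{LemmaBrooks}
Suppose that $g$ satisfies the conclusion of Theorem \ref{TheoremCount}. Then $\chi(g)\leq2d+1$, and equality holds only if there is an equilateral set of size $2d+1$.
\end{lemma}
\begin{proof}
By the de Bruijn--Erd\H{o}s theorem \cite{BE} it suffices to consider finite $k$-critical subgraphs of the unit distance graph. Such a subgraph has minimum degree at least $k-1$ and average degree at most $2d$. Hence $k\leq2d+1$. If $k=2d+1$, then the subgraph is connected and $2d$-regular with $2d\geq4$, so it is complete by Brooks' theorem \cite{Bro}.
\end{proof}

\begin{lemma}\label{LemmaPlanar}
If $M$ is the plane or the $2$-sphere, then no $g\in\M$ has an equilateral set of size $5$.
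\end{lemma}
\begin{proof}
Join five such points by unit segments. These do not cover $M$, so we get a continuous map from $K_5$ to the plane. By the van Kampen--Flores theorem (see \cite{Ma03}), two segments $ab$ and $a'b'$ with four distinct endpoints have a common point $p$. It is interior to both, since no point of the set lies on a segment joining two others. We have
$$2=\rho_g(a,a')+\rho_g(b,b')\leq\rho_g(a,p)+\rho_g(p,a')+\rho_g(b,p)+\rho_g(p,b')=2.$$
So the path from $a$ through $p$ to $a'$ is a unit segment. It starts in the same direction as $ab$, which gives $a'=b$, a contradiction.
\end{proof}

Now we show that topology and the number of degrees of freedom are the only obstacles to stable equilateral sets.

\begin{lemma}\label{LemmaClique}
If $m\leq2d+1$ and $K_m$ embeds in $M$, then all metrics from some non-empty open subset of $\M$ have an equilateral set of size $m$.
\end{lemma}
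\begin{proof}
For vectors $\theta_{ab}\in\R^d$, indexed by ordered pairs of distinct elements of $\{1,\dots,m\}$, consider the following linear forms in $\xi_1,\dots,\xi_m\in\R^d$:
\begin{equation}\label{forms}
\langle\theta_{ab},\xi_a\rangle+\langle\theta_{ba},\xi_b\rangle,\qquad a<b.
\end{equation}
Orient $K_m$ so that every outdegree is at most $d$. For the arcs $a\to b$ leaving $a$, let the $\theta_{ab}$ be distinct standard basis vectors, and let $\theta_{ba}=0$. Then the forms \eqref{forms} are independent. So some maximal minor of their matrix is a non-zero polynomial. It is affine in each vector $\theta_{ab}$, hence it does not vanish identically on the product of unit spheres. By analyticity, the forms are independent for a dense set of choices of unit vectors.

Choose disjoint closed coordinate balls $B_1,\dots,B_m$ in $M$, each identified with the Euclidean ball of radius $\frac14$ centered at $0$. Join them by disjoint smooth arcs $P_{ab}$, where $P_{ab}$ runs from $\frac14\theta_{ab}\in\partial B_a$ to $\frac14\theta_{ba}\in\partial B_b$ and meets the balls only at its ends. This is possible because $K_m$ embeds in $M$. Moving the ends slightly, we make the forms \eqref{forms} independent.

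Choose $g\in\M$ which is Euclidean on the balls and gives each arc length $\frac12$. The lengths can be adjusted by conformal factors supported near the arcs and away from the balls. Let $X$ be the union of the balls and the arcs. For $x_a\in B_a$ and $x_b\in B_b$ close to the centers, the length of a shortest path joining them inside $X$ is
$$D_{ab}(x)=|x_a-\tfrac14\theta_{ab}|+\tfrac12+|x_b-\tfrac14\theta_{ba}|.$$
The map $F=(D_{ab}-1)_{a<b}$ vanishes at the tuple of centers. Its derivative there is given, up to sign, by \eqref{forms}, so it is onto.

Take a smooth function $\psi\geq0$ which vanishes exactly on $X$ and is constant outside a compact set. Put $g_r=(1+r\psi)g$. The distances $\rho_{g_r}(x_a,x_b)$ are non-decreasing in $r$ and do not exceed $D_{ab}(x)$. We check that they tend to $D_{ab}(x)$ as $r\to\infty$. The minimizing curves have bounded $g$-length, so after reparametrization a subsequence converges uniformly. The limit curve lies in $X$, since otherwise the $g_r$-lengths would be unbounded. Lower semicontinuity of the $g$-length now gives the claim.

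By Dini's theorem the convergence is uniform on a compact neighborhood $W$ of the tuple of centers. So for large $r$, Lemma \ref{LemmaBrouwer} applies to $G=(\rho_h(x_a,x_b)-1)_{a<b}$ for all metrics $h$ in a neighborhood of $g_r$. A zero of $G$ is an equilateral set.
\end{proof}

The graph $K_4$ embeds in every surface, $K_5$ embeds in every closed surface other than the sphere, and every finite graph embeds in $M$ when $d\geq3$. Therefore Lemma \ref{LemmaClique} applies with $m=\kappa(M)$. Together with Theorem \ref{TheoremCount} and Lemmas \ref{LemmaBrooks} and \ref{LemmaPlanar}, it gives our main result.

\begin{theorem}\label{TheoremColors}
A typical Riemannian metric on $M$ has chromatic number at most $\kappa(M)$. On a non-empty open set of metrics the chromatic number is at least $\kappa(M)$.
\end{theorem}

An equilateral set of size $n=2d+1$ spans exactly $dn$ unit distances. So the bound of Theorem \ref{TheoremCount} is also attained on an open set of metrics whenever $\kappa(M)=2d+1$.

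\section{Metrics Close to the Euclidean One}\label{SectionEuclid}

In this section $t=\lfloor d/2\rfloor$ and $k=d+t=\lfloor3d/2\rfloor$. A regular simplex has enough spare degrees of freedom to keep each vertex at distance one from $t$ prescribed points. If these points have the same $t$ colors for every vertex, then $t+d+1$ colors occur. Forcing colors by attaching new vertices to already colored ones is a familiar way to build sparse graphs of large chromatic number (see \cite{AKRWZ}). Our task is to find such points in a given coloring.

\begin{lemma}\label{LemmaSimplex}
Let $v_0,\dots,v_d$ be the vertices of a regular unit simplex in $\R^d$. For almost every choice of unit vectors $u_{a,j}$, where $0\leq a\leq d$ and $1\leq j\leq t$, the forms
$$\langle v_a-v_b,\xi_a-\xi_b\rangle\ \ (a<b),\qquad\langle u_{a,j},\xi_a\rangle$$
in the variables $\xi_0,\dots,\xi_d\in\R^d$ are linearly independent.
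\end{lemma}
\begin{proof}
By analyticity one such choice suffices. Take $u_{a,j}=v_{a+j}-v_a$, with indices modulo $d+1$. A linear relation consists of numbers $\omega_{ab}=\omega_{ba}$ and $\lambda_{a,j}$ such that for every $a$
$$\sum_{b\neq a}\omega_{ab}(v_b-v_a)=\sum_{j=1}^t\lambda_{a,j}(v_{a+j}-v_a).$$
The vectors $v_b-v_a$, $b\neq a$, form a basis. So if $\omega_{ab}\neq0$, then both $b-a$ and $a-b$ belong to $\{1,\dots,t\}$ modulo $d+1$. This is impossible, as $2t<d+1$. Hence all $\omega_{ab}$ vanish, and then so do all $\lambda_{a,j}$.
\end{proof}

We also need the inequality
\begin{equation}\label{euclid}
\chi(\R^d)>k\quad\text{for every }d\geq2.
\end{equation}
For $d\leq3$ it follows from Raiskii's bound $\chi(\R^d)\geq d+2$ \cite{Ra}. For $4\leq d\leq10$ it follows by monotonicity from $\chi(\R^4)\geq7$ and $\chi(\R^5)\geq9$ \cite{Ca}, $\chi(\R^6)\geq11$ \cite{Ci}, and $\chi(\R^8)\geq16$ \cite{LR}. For $d\geq11$ it follows from $\chi(\R^d)\geq d(d-1)/6$ \cite{LR}.

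\begin{theorem}\label{TheoremLower}
For every $d\geq2$ there is $\epsilon>0$ such that every $\epsilon$-Euclidean metric on $\R^d$ has chromatic number at least $\lfloor 3d/2\rfloor+1$.
\end{theorem}
\begin{proof}
Suppose that for every $n$ there is a $\frac1n$-Euclidean metric $\rho_n$ with a proper coloring $c_n:\R^d\to\{1,\dots,k\}$. After passing to a subsequence, for each color $i$ the $1$-Lipschitz functions $\min\{1,\dist(\cdot,c_n^{-1}(i))\}$ converge locally uniformly. Let $C_i$ be the zero set of the limit. It is closed, and:
\begin{enumerate}
\item every $x\in C_i$ is a limit of points $x_n$ with $c_n(x_n)=i$ for all large $n$,
\item if $x_n\to x$ and $c_n(x_n)=i$ for infinitely many $n$, then $x\in C_i$.
\end{enumerate}
In particular the sets $C_i$ cover $\R^d$. We say that a color $i$ is \emph{visible} from $x$ if $C_i$ meets the Euclidean unit sphere around $x$ in a set of positive spherical measure. It is \emph{hidden} at $x$ if $x\in C_i$ but $i$ is not visible from $x$.

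By \eqref{euclid} and \cite{BE} there is a finite set $V\subset\R^d$ whose Euclidean unit distance graph is not $k$-colorable. Extend it to a finite set $V'$ so that every point of $V$ is a vertex of a regular unit $d$-simplex with vertices in $V'$. By Fubini's theorem, for almost every pair $(x,u)\in\R^d\times S^{d-1}$ each color $i$ with $x+u\in C_i$ is visible from $x$. So, after applying a random rotation and a random translation to $V'$, we may assume that
\begin{equation}\label{visible}
x,y\in V',\quad|x-y|=1,\quad i\text{ is hidden at }x\quad\Longrightarrow\quad y\notin C_i.
\end{equation}

If every point of $V$ had a hidden color, then by \eqref{visible} these colors would form a proper $k$-coloring of $V$. Hence $V'$ contains a regular unit simplex $v_0,\dots,v_d$ with a vertex at which no color is hidden. Let $I$ be the set of indices of all such vertices of the simplex, and let $m=|I|\geq1$.

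Pick one hidden color at each of the other $d+1-m$ vertices, and let $P$ be the set of the picked colors. By \eqref{visible} they are distinct, and
\begin{equation}\label{private}
v_a\notin C_i\quad\text{for }a\in I,\ i\in P.
\end{equation}
There are $k-(d+1-m)=t+m-1$ colors outside $P$. Let $T$ consist of any $t$ of them. Exactly $m-1$ colors lie outside $P\cup T$.

Let $J$ be the set of pairs $(a,i)\in I\times T$ with $v_a\in C_i$. For such a pair the color $i$ is visible from $v_a$. By Lemma \ref{LemmaSimplex} we can therefore choose points $w_{a,i}\in C_i$, for $(a,i)\in J$, such that $|v_a-w_{a,i}|=1$ and the functions
$$|x_a-x_b|-1\ \ (a,b\in I,\ a<b),\qquad|x_a-w_{a,i}|-1\ \ ((a,i)\in J)$$
have independent differentials at their common zero $(v_a)_{a\in I}$.

By property (1) there are points $w^n_{a,i}\to w_{a,i}$ with $c_n(w^n_{a,i})=i$. The functions $\rho_n(x_a,x_b)-1$ and $\rho_n(x_a,w^n_{a,i})-1$ are continuous and converge locally uniformly to the ones above. By Lemma \ref{LemmaBrouwer}, for large $n$ they have a common zero $(x^n_a)_{a\in I}$, and we may take $x^n_a\to v_a$. Pass to a subsequence along which each color $i_a=c_n(x^n_a)$ is constant.

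The $m$ colors $i_a$ are distinct, because the points $x^n_a$ are pairwise at $\rho_n$-distance one. By property (2) we have $v_a\in C_{i_a}$, so $i_a\notin P$ by \eqref{private}. If $i_a\in T$, then $(a,i_a)\in J$, and $x^n_a$ has the same color as its neighbor $w^n_{a,i_a}$, which is impossible. Thus $m$ distinct colors lie outside $P\cup T$, a contradiction.
\end{proof}

For upper bounds we combine Theorem \ref{TheoremCount} with the following result.

\begin{theorem}[Kelly, Postle, \cite{KP}]\label{TheoremKP}
There is $\alpha>0$ such that for all large $r$ and all $\omega\leq r-\log^{10}r$, every $r$-critical graph without $K_{\omega+1}$ has average degree at least $(1+\alpha)(r-1)-\alpha\omega-1$.
\end{theorem}

Let $M=\R^d$. The Euclidean space has no equilateral set of size $d+2$. By compactness the same holds for $\epsilon$-Euclidean metrics with $\epsilon$ small. So by Lemma \ref{LemmaBrooks} and Theorem \ref{TheoremLower}, a typical $g\in\M$ near the Euclidean metric has chromatic number $r$ with $3d/2<r\leq2d$. For large $d$ we apply Theorem \ref{TheoremKP}, with $\omega=d+1$, to a finite $r$-critical subgraph of the unit distance graph. We get
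$$(1+\alpha)(r-1)-\alpha(d+1)-1\leq2d,\qquad\text{that is}\qquad r\leq\Big(2-\frac{\alpha}{1+\alpha}\Big)d+2.$$
This proves our last theorem.

\begin{theorem}\label{TheoremFlat}
The Euclidean metric on $\R^d$ has a neighborhood in $\M$ in which a typical metric $g$ satisfies
$$\lfloor3d/2\rfloor+1\leq\chi(g)\leq2d.$$
In particular $\chi(g)=4$ for $d=2$. Moreover, there is an absolute constant $c>0$ such that $\chi(g)\leq(2-c)d$ when $d$ is large.
\end{theorem}

Reed \cite{Re} conjectured that a graph of maximum degree $\Delta$ and clique number $\omega$ can be colored with $\lceil(\Delta+1+\omega)/2\rceil$ colors. If we substitute our bound $2d$ on the average degree for $\Delta$, and take $\omega=d+1$, then for even $d$ we get exactly the lower bound of Theorem \ref{TheoremFlat}. This motivates the first part of the following question.

\begin{question}
Does a typical Riemannian metric on $\R^d$ near the Euclidean one have chromatic number $(\frac32+o(1))d$? Does a typical norm near the Euclidean one have chromatic number $2d$?
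\end{question}

\end{document}
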